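\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\vect}{\mathsf{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simple alternative algebras in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
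A simple unital alternative algebra in an arbitrary symmetric tensor category of characteristic different from $2$ and $3$ is shown to be either associative or a composition algebra over its center. The same holds in characteristic $3$ if the algebra is generated by its commutators. In characteristic $2$ the statement is false. The simple unital alternative algebras in $\Ver_4^+$ that are not associative are classified, and two new one-parameter families of dimension $4$ appear.
\end{abstract}

\maketitle

The octonions owe their place in algebra to the theorem of Zorn and Kleinfeld: they are the only simple alternative algebras that are not associative. This paper extends that theorem to symmetric tensor categories (Theorem \ref{th:main}), with no assumption on growth, semisimplicity or fiber functors.

The category $\Ver_4^+$, in characteristic $2$, behaves differently. Its four-dimensional composition algebra turns out to be one point of a curve of pairwise nonisomorphic simple alternative algebras, and another point of this curve is a matrix algebra. The full classification is given in Theorem \ref{th:ver4}.

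\section{Introduction}

Composition algebras in symmetric tensor categories were defined in \cite{DES} in characteristic not $2$, and in general by Elduque and R\'andez-Ib\'a\~nez \cite{ER}, who classified the unital ones in $\Ver_4^+$. The motivation in \cite{ER} is their role as a source of exceptional structures. It is then natural to ask whether they are the only source, that is, whether a new category can contain simple alternative algebras of some other kind.

For vector spaces the answer is negative \cite{Zorn,Kleinfeld}. For superalgebras it is due to Zelmanov and Shestakov \cite{ZS} in characteristic not $2$ or $3$, where nothing new appears, and to Shestakov \cite{Shestakov} in general. In characteristic $3$ he found the composition superalgebras $B(1,2)$ and $B(4,2)$, and also the twisted superalgebras of vector type $B(\Gamma,D,\gamma)$, which can have arbitrarily large dimension over their centers.

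The classical arguments rely on idempotents, on elements that are not nilpotent, or on the even part. None of these is available in general. For instance, for $p\geq 11$ the split Cayley algebra, with the action of a principal $\mathrm{SL}_2$, semisimplifies to an algebra $\one\oplus L_7$ in $\Ver_p$. Its only invariant elements are the scalars, and the high symmetric powers of $L_7$ vanish.

The closest results at the level of identities are due to Filippov \cite{Filippov}. Over rings containing $\frac16$, he considered the ideal generated by a polynomial $h$ of degree $5$ that vanishes on the octonions, and proved that its intersection with the associator ideal is nilpotent. He also found nuclear elements of degree $3$ in one variable, as did Hentzel and Peresi \cite{HP}. These results are not used here, but the nuclear elements suggested Theorem \ref{th:cubic}.

\medskip

Some facts on $\Ver_4^+$ will be needed (see \cite{Venkatesh,ER}). Its objects are the finite-dimensional vector spaces, over a field of characteristic $2$, with an operator $t$ such that $t^2=0$. The braiding is
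\[
c(a\otimes b)=b\otimes a+t(b)\otimes t(a).
\]
Every object is a sum of copies of $\one$ and of the two-dimensional projective object $P$. By \cite[\S 5]{ER}, a unital composition algebra in $\Ver_4^+$ either has $t=0$, or has dimension $2$ or $4$ and satisfies $\ker t=\im t$. Those of the last kind with dimension $4$ are denoted there by $U(\lambda,\nu)$.

\medskip

Section \ref{se:alternative} sets up the calculus of points and of null tensors, and shows that a simple alternative algebra which is not associative is generated by its commutators, unless the characteristic is $3$. Section \ref{se:cubic} proves, in any characteristic, that an alternative algebra generated both by its commutators and by its associators satisfies a tensor identity, which says that $1$, $x$ and $x^2$ are linearly dependent.

In $\vect$ this identity would give the trace and the norm at once. In general there is an obstruction, modelled on the Jordan superalgebras $D_t$ of dimension $(2|2)$. Section \ref{se:main} shows that the obstruction vanishes if the characteristic is not $2$, and proves Theorem \ref{th:main}.

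Section \ref{se:ver4} treats $\Ver_4^+$, where the obstruction does not vanish and produces the new algebras. Two cases remain open: characteristic $3$ when the commutators do not generate, and characteristic $2$ in categories other than $\Ver_4^+$.

\section{Alternative algebras in symmetric tensor categories}\label{se:alternative}

Throughout, $\cC$ is a symmetric tensor category over a field $\FF$, in the sense of \cite{EGNO}. All algebras and subalgebras are unital. The subobject of symmetric tensors in $X^{\otimes n}$ is denoted by $\Gamma^n(X)$.

\begin{definition}
An algebra $A$ in $\cC$ is \emph{alternative} if its associator $A^{\otimes 3}\to A$ vanishes on $\Gamma^2(A)\otimes A$ and on $A\otimes\Gamma^2(A)$.
\end{definition}

A \emph{point} of an object $X$ is an element of $X(S)=\Hom(\one,S\otimes X)$, where $S$ is a commutative associative algebra in $\operatorname{Ind}\cC$. A morphism defined on $X_1\otimes\cdots\otimes X_n$, or on $\Gamma^n(X)$, takes values in a given subobject if and only if it does so on the points $x_1\otimes\cdots\otimes x_n$, or $x^{\otimes n}$. To see this, take generic points, with $S$ the symmetric algebra of the dual objects. If $A$ is alternative, each $A(S)$ is an ordinary alternative ring, so the identities of alternative rings may be used.

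Until Section \ref{se:ver4}, letters denote points, and operators are points of the internal endomorphism algebra $\End(A)$. The \emph{span} of some expressions is the sum of the images of the corresponding morphisms. A statement that is linear in a point of a span needs to be checked only on the spanning expressions.

Let $A$ be alternative. Write $x\circ y=xy+yx$, and let $L_x$, $R_x$ be the multiplication operators. Put $\ad_x=L_x-R_x$ and $\Delta(x,y)z=(x,y,z)=(xy)z-x(yz)$. The center is denoted by $Z$, the nucleus by $N$, and the span of the associators by $W$. The following identities are standard (see \cite{BK} and \cite[Chapters 2 and 7]{ZSSS}):
\begin{gather}
a(b,c,d)+(a,b,c)d=(ab,c,d)-(a,bc,d)+(a,b,cd),\label{eq:teich}\\
[z,xy]=[z,x]y+x[z,y]-3(x,y,z),\label{eq:ad}\\
(x,xy,z)=(x,y,z)x,\quad (x,yx,z)=x(x,y,z),\quad (x^2,y,z)=x\circ(x,y,z),\label{eq:moufang}\\
(z,w,xy)=(z,w,x)y+x(z,w,y)-([z,w],x,y),\label{eq:delta}\\
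[x,y]\circ(x,y,z)=0.\label{eq:bk}
\end{gather}
Summing over the cyclic permutations of $p,q,r$, we also have
\begin{equation}\label{eq:cyclic}
\textstyle\sum_{\mathrm{cyc}}[pq,r]=3(p,q,r),\qquad \sum_{\mathrm{cyc}}\Delta(pq,r)=\ad_{(p,q,r)}.
\end{equation}
The second formula is the sum of \eqref{eq:teich}, for $p,q,r,s$, and the linearization
\[
(p,rs,q)+(s,rp,q)=p(s,r,q)+s(p,r,q)
\]
of \eqref{eq:moufang}.

Thus $[A,W]\subseteq W$, and $WA$ is an ideal by \eqref{eq:teich}. Each operator $\delta=\ad_y$ or $\Delta(y,z)$ is a \emph{Jordan derivation}: $\delta(x^2)=x\circ\delta x$. For $n\in N$, \eqref{eq:teich} gives
\begin{equation}\label{eq:nucleus}
n(x,y,z)=(nx,y,z)=(xn,y,z)=(x,y,z)n.
\end{equation}

\smallskip

The next notion replaces the vanishing of a tensor in $(A/Z)^{\otimes k}$. It avoids the density theorem, which is not available in this generality.

\begin{definition}
An \emph{operation} is a multilinear nonassociative polynomial $f(p_1,\dots,p_k;y_1,\dots,y_m)$. It is \emph{proper} if it vanishes on $A$ whenever some $p_i$ is replaced by $1$. A point $\eta$ of $A^{\otimes k}$ is \emph{null}, written $\eta\equiv 0$, if $f(\eta;y_1,\dots,y_m)=0$ for all proper $f$ and all points $y_j$, after any extension of $S$.
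\end{definition}

The null tensors are the points of a subobject of $A^{\otimes k}$, and they have the following properties.
\begin{enumerate}
\item[(N1)] A point of $A$ is null if and only if it is central. Modulo null tensors, central factors can be moved from one slot to another.
\item[(N2)] A null tensor remains null if its slots are permuted, if it is tensored with any tensor, or if one applies to one slot a tensor-valued multilinear polynomial $g(p;y_1,\dots,y_m)$ with $g(1;y_1,\dots,y_m)\equiv 0$.
\item[(N3)] Let $A$ be simple, and let $\eta$, $\eta'$ depend on disjoint sets of variables. If $\eta\otimes\eta'\equiv 0$, then $\eta\equiv 0$ or $\eta'\equiv 0$.
\end{enumerate}
Indeed, (N1) holds because operations are $Z$-multilinear and $\ad_y$, $\Delta(y,z)$ are proper. For (N2), a proper operation composed with $g$ is proper. For (N3), the values of the proper operations on $\eta$ and on $\eta'$ span two ideals with zero product.

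\smallskip

In the rest of this section, $A$ is simple, alternative and not associative. In particular $WA=A$. The first lemma adapts a well-known argument of Herstein.

\begin{lemma}\label{le:herstein}
Let $T\neq A$ be a subalgebra with $W+[A,T]\subseteq T$. Then $T\subseteq N$. If moreover $[A,A]\subseteq T$, then $T\subseteq Z$.
\end{lemma}
\begin{proof}
Let $I$ be the largest subobject with $IA\subseteq T$. For $p\in I$, both
\[
(px)y=p(xy)+(p,x,y)\quad\text{and}\quad (xp)y=(py)x+[x,py]+(x,p,y)
\]
lie in $T$. So $I$ is an ideal contained in $T$, and $I=0$. For $p\in T$, \eqref{eq:delta} shows $(z,w,p)\in I$. If $[A,A]\subseteq T$, \eqref{eq:ad} shows $[z,p]\in I$.
\end{proof}

By \eqref{eq:ad}, the lemma applies to the subalgebra generated by $W$. Hence \emph{either $W$ generates $A$, or $W\subseteq N$}.

\begin{proposition}\label{pr:commutators}
If the characteristic is not $3$, then $A$ is generated by its commutators.
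\end{proposition}
\begin{proof}
The subalgebra generated by $[A,A]$ contains $W$ by \eqref{eq:cyclic}. If it is proper, then $[A,A]+W\subseteq Z$, and $\delta=\Delta(r,s)$ is a derivation with central values by \eqref{eq:delta}. Commuting $\delta(ab)$ with $z$ gives $\delta(a)[z,b]=-\delta(b)[z,a]$. Therefore
\[
\delta(a)[z,pq]=-\bigl(\delta(p)q+p\delta(q)\bigr)[z,a]=\delta(a)\bigl([z,p]q+p[z,q]\bigr).
\]
By \eqref{eq:ad} we get $W^2=0$, which contradicts $WA=A$.
\end{proof}

\begin{lemma}\label{le:ell}
Assume that $y\otimes z+z\otimes y$ is not null. Let $\ell$ be a linear map with central values, possibly depending on parameters. If $\ell(y)z+\ell(z)y\in Z$ for all $y,z$, then $\ell=0$.
\end{lemma}
\begin{proof}
By (N1),
\[
\ell(x)y\otimes z\equiv-\ell(y)x\otimes z\equiv\ell(z)x\otimes y\equiv-\ell(x)z\otimes y.
\]
So $\ell(x)(y\otimes z+z\otimes y)\equiv 0$. If $\ell\neq 0$, its values generate the ideal $A$, a contradiction.
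\end{proof}

\begin{lemma}\label{le:not2}
Assume that the characteristic is not $2$ and that $A$ is generated by its commutators. Then $y\otimes z+z\otimes y$ is not null, $(A,A,W)\not\subseteq Z$, and $W$ generates $A$.
\end{lemma}
\begin{proof}
Suppose $y\otimes z\equiv-z\otimes y$. By (N2), we may interchange $a$ with $c$, and then $b$ with $d$, to get $[a,b]\otimes[c,d]\equiv[c,d]\otimes[a,b]$. Interchanging the two commutators directly gives the opposite sign. So $[A,A]\subseteq Z$ by (N3), a contradiction.

Suppose $(A,A,W)\subseteq Z$. For $w\in W$, \eqref{eq:delta} shows that Lemma \ref{le:ell} applies to $\ell=\Delta(x,w)$, so $W\subseteq N$. Now take the associator of \eqref{eq:delta} with two further variables. By \eqref{eq:nucleus}, this shows that $(x,z,w)(y,r,s)$ is skew-symmetric in $x,y$, and hence in all six variables. The two factors commute by \eqref{eq:nucleus}, while interchanging them is an odd permutation. So $W^2=0$, a contradiction. In particular $W\not\subseteq N$, and $W$ generates $A$.
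\end{proof}

\section{A cubic identity}\label{se:cubic}

In this section $A$ is any alternative algebra in $\cC$, and the characteristic is arbitrary. For a point $x$ and a bilinear expression $\varphi$, write
\[
\textstyle\sum\varphi(a,b)=\varphi(x^2,x)-\varphi(x,x^2).
\]
The aim is to prove that $\sum a\otimes b$ is null.

\begin{lemma}\label{le:identities}
The following identities hold in every alternative ring:
\begin{gather}
\textstyle\sum([a,y],[b,z],w)=0,\label{eq:N}\\
\textstyle\sum(a,z,w)[b,y]=0=\sum[b,y](a,z,w).\label{eq:U}
\end{gather}
\end{lemma}
\begin{proof}
On expressions that are linear in $y,z,w$, let $\lambda_y$ and $\rho_y$ be the substitutions $y\mapsto xy$ and $y\mapsto yx$. Put $\sigma_y=\lambda_y+\rho_y$ and $d_y=\lambda_y-\rho_y$, and similarly for $z$ and $w$. All these substitutions commute.

We have $[x^2,y]=\sigma_yd_y\,y$ and $(x^2,y,z)=\sigma_y(x,y,z)$. By \eqref{eq:moufang}, $\lambda_y=\lambda_z$ and $\rho_y=\rho_z$ on any expression in which $y$ and $z$ appear through $(x,y,z)$. By \eqref{eq:bk}, $g(y,z,w)=[x,y]\circ(x,z,w)$ is skew-symmetric.

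Linearize the identities $(yx,y,w)=(x,y,w)y$ and $(xy,y,w)=y(x,y,w)$ to get
\begin{align}
(\rho_y-\rho_z)(y,z,w)&=(x,z,w)y+(x,y,w)z,\label{eq:rho}\\
(\sigma_y-\sigma_z)(y,z,w)&=y\circ(x,z,w)+z\circ(x,y,w).\label{eq:sigma}
\end{align}
Apply $d_yd_z$ to \eqref{eq:sigma}. The right hand side becomes $d_w\bigl(g(y,z,w)+g(z,y,w)\bigr)=0$, and this is \eqref{eq:N}.

Now apply $d_y(\rho_y-\rho_w)$ to \eqref{eq:sigma}. The right hand side vanishes, because $g(y,z,w)=-[x,z]\circ(x,y,w)$. By \eqref{eq:rho},
\[
(\rho_y-\rho_w)(y,z,w)=(x,z,w)y-(x,y,z)w,
\]
and $\sigma_y-\sigma_z$ kills the last term. Hence $d_y(\sigma_y-\sigma_z)\,(x,z,w)y=0$, which is the first half of \eqref{eq:U}. The second half follows by passing to the opposite ring.
\end{proof}

Let $M\subseteq\End(A)$ be the associative algebra generated by the $L_x$ and $R_x$. Let $\Omega$ be its left ideal generated by the $\ad_y$ and $\Delta(y,z)$. We have
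\begin{equation}\label{eq:LR}
L_pL_q=L_{pq}-\Delta(p,q),\quad R_qR_p=R_{pq}+\Delta(p,q),\quad [L_p,R_q]=\Delta(p,q).
\end{equation}
Hence $M=L_A+\Omega$, and $\Omega$ is the annihilator of $1$ in $M$. Identities \eqref{eq:ad} and \eqref{eq:delta} give
\begin{equation}\label{eq:operators}
\begin{split}
\ad_{yz}&=R_z\ad_y+L_y\ad_z+3\Delta(y,z),\\
[\Delta(z,w),\ad_y]&=\ad_{(z,w,y)}-2\Delta([z,w],y).
\end{split}
\end{equation}
Let $\Omega_2$ be the span of the operators $\ad_y$, $\Delta(y,z)$ and $L_u\ad_y$. It contains $R_u\ad_y$ by \eqref{eq:operators}.

\begin{lemma}\label{le:psi}
If $A$ is generated by its commutators, then $(L_p+R_p)\Delta(q,r)\in\Omega_2$.
\end{lemma}
\begin{proof}
Let $\Psi(p,q,r)$ be the class of this operator modulo $\Omega_2$. It is alternating, since $(L_p+R_p)\Delta(p,r)=\Delta(p^2,r)$. By \eqref{eq:cyclic},
\begin{equation}\label{eq:psi}
\Psi(pq,r,z)+\Psi(qr,p,z)+\Psi(rp,q,z)=0.
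\end{equation}
The identity $[x,y]\circ(x,z,w)=(x,y,z)\circ[x,w]$, read as an equality of operators acting on $w$, gives $\Psi([x,y],x,z)=0$.

So $\Psi([p,q],r,z)$ is skew-symmetric in its four variables, and \eqref{eq:psi} gives $3\Psi([p,q],r,z)=0$. Also, $\Psi([p,q],[r,s],z)$ is skew-symmetric in its five variables, and interchanging the commutators gives $2\Psi([p,q],[r,s],z)=0$. Hence $\Psi([A,A],[A,A],A)=0$.

For any subobject $Y$, the largest subobject $T$ with $\Psi(T,Y,A)=0$ is a subalgebra, by \eqref{eq:psi}. Apply this first to $Y=[A,A]$ and then to $Y=A$.
\end{proof}

\begin{lemma}\label{le:linear}
Assume that $A$ is generated by its commutators. Then $\Omega=\Omega_2+L_A\Delta(A,A)$. Moreover, let $E$ be an $M$-module and $\kappa\colon\Omega\to E$ a morphism such that $\kappa(X\omega)=X\kappa(\omega)$ for $X=L_z,R_z$ and $\omega\in\Omega_2$. Then $\kappa$ is $M$-linear.
\end{lemma}
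\begin{proof}
Put $\Omega_3=\Omega_2+L_A\Delta(A,A)$. It contains $R_u\Delta(y,z)$ by Lemma \ref{le:psi}, and hence $\Delta(z,w)\ad_y$ by \eqref{eq:operators}. By \eqref{eq:LR}, it then contains $L_zL_u\ad_y$ and $R_zL_u\ad_y=L_uR_z\ad_y-\Delta(u,z)\ad_y$. Thus $L_z\Omega_2+R_z\Omega_2\subseteq\Omega_3$.

Let $G_i\subseteq\Omega\oplus E$ be the graph of $\kappa$ over $\Omega_i$. Then $L_zG_2+R_zG_2\subseteq G_3$. Let $\gamma\in G_2$ be the point over $\Delta(y,z)$. By Lemma \ref{le:psi}, $(L_p+R_p)\gamma\in G_2$. So, modulo $G_3$,
\[
R_qL_p\gamma=-R_qR_p\gamma=-\Delta(p,q)\gamma,\qquad L_pR_q\gamma=-L_pL_q\gamma=\Delta(p,q)\gamma.
\]
Since $[L_p,R_q]=\Delta(p,q)$, we get $\Delta(p,q)\gamma=2\Delta(p,q)\gamma$ modulo $G_3$. Hence all the terms displayed lie in $G_3$.

As $G_3$ is spanned by $G_2$ and the $L_p\gamma$, it is a submodule. This proves the second assertion, and the first one is the case $E=0$.
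\end{proof}

\begin{theorem}\label{th:cubic}
Let $A$ be an alternative algebra in $\cC$ which is generated by its commutators, and also by its associators. Then
\begin{equation}\label{eq:cubic}
x^2\otimes x\equiv x\otimes x^2.
\end{equation}
\end{theorem}
\begin{proof}
There are three steps.

\smallskip
\noindent\textbf{1.} \emph{The expression $H(y,z)=\sum[a,y][b,z]$ vanishes.}

For $y\in W$ this follows from \eqref{eq:cyclic} and \eqref{eq:U}. Expand $[a,yu]$ and $[b,uz]$ by \eqref{eq:ad}. All the associators that appear are removed by \eqref{eq:N} and \eqref{eq:U}, and there remains
\[
H(yu,z)-H(y,uz)=yH(u,z)-H(y,u)z.
\]
So the $y$ with $H(y,A)=0$ for all $x$ form a subalgebra containing $W$, which is $A$.

\smallskip
\noindent\textbf{2.} \emph{The map $\kappa(\omega)=\sum(\omega a)b$ is $M$-linear on $\Omega$.}

View $\kappa$ as a morphism into the module $A\otimes\Gamma^3(A)^*$. We have
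\begin{align*}
\kappa(L_z\omega)-L_z\kappa(\omega)&=\textstyle\sum(\omega a,b,z),\\
\kappa(R_z\omega)-R_z\kappa(\omega)&=\textstyle-\sum(\omega a)[b,z]-2\sum(\omega a,b,z).
\end{align*}
By Lemma \ref{le:linear}, it suffices to prove that $\sum(\omega a,b,z)$ and $\sum(\omega a)[b,z]$ vanish for $\omega\in\Omega_2$.

Let $\omega$ be $\ad_y$ or $\Delta(y,w)$. The first sum vanishes because $\omega(x^2)=x\circ\omega x$ and $(x\circ p,x,z)=(p,x^2,z)$. The second vanishes by Step 1 or by \eqref{eq:U}. Now let $\omega=L_u\ad_y$ and write $p=[y,a]$. Then
\begin{align*}
(up,b,z)&=(b,z,u)p+u(b,z,p)-([b,z],u,p),\\
(up)[b,z]&=u(p[b,z])+(u,p,[b,z]).
\end{align*}
Each term sums to zero, by the previous case and Lemma \ref{le:identities}.

\smallskip
\noindent\textbf{3.} \emph{Every proper operation $f(p,q)$ vanishes on $\sum a\otimes b$.}

Step 2 for the opposite algebra shows that $\omega\mapsto\sum b(\omega a)$ is $M$-linear. This map agrees with $\kappa$ on Jordan derivations, because $[x\circ p,x]=[p,x^2]$. Hence it equals $\kappa$.

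Use the identities
\[
p(zq)=(p\circ z)q-z(pq),\qquad p(qz)=(pq)z+(pz)q-p(zq),
\]
and their mirror images. They write $f(p,q)$ as a sum of terms $X((Yp)q)$ and $X(q(Yp))$, where $X,Y\in M$ depend on the parameters. Decompose $Y=L_u+\omega$ with $\omega\in\Omega$, and note that $(up)q=u(pq)+(u,p,q)$ and $q(up)=q[u,p]+(qp)u-(q,p,u)$. Then $f(p,q)$ takes the form
\[
X(pq)+X'(qp)+\sum_iX_i(p,q,u_i)+\sum_jY_j\bigl((\omega_jp)q\bigr)+\sum_kY'_k\bigl(q(\omega'_kp)\bigr).
\]
The first three terms vanish on $\sum a\otimes b$. The others give $\kappa(\omega)$, where $\omega=\sum_jY_j\omega_j+\sum_kY'_k\omega'_k$. Since $f$ is proper, $p=1$ gives $X+X'=0$, and then $q=1$ gives $\omega=0$.
\end{proof}

\section{Simple alternative algebras in characteristic not 2}\label{se:main}

An algebra $A$ with center $Z$ will be called a \emph{composition algebra over $Z$} if there is a quadratic form $Q\colon\Gamma^2(A)\to Z$, with $Q(1)=1$ and $Q(xy)=Q(x)Q(y)$, whose polar form $B$ is $Z$-bilinear and has zero radical. If $Z=\one$, then $B$ gives a monomorphism $A\to A^*$ between objects of the same length. So in this case $A$ is a unital composition algebra as defined in \cite{ER}.

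The first result reduces everything to finding the trace. It holds in any characteristic.

\begin{proposition}\label{pr:trace}
Let $A$ be simple, alternative and not associative, with $y\otimes z+z\otimes y$ not null. Assume that there is a $Z$-linear morphism $\tau\colon A\to Z$ such that $\tau(1)=2$ and $Q(x)=\tau(x)x-x^2$ is central. Then $A$ is a composition algebra over $Z$ with norm $Q$.
\end{proposition}
\begin{proof}
We have $x\circ y=\tau(x)y+\tau(y)x-B(x,y)$, $B(x,1)=\tau(x)$ and $Q(1)=1$. Expanding both sides of $x\circ(xy)=x(x\circ y)$ gives
\[
\bigl(\tau(xy)-\tau(x)\tau(y)+B(x,y)\bigr)x=B(x,xy)-\tau(y)Q(x).
\]
Linearize in $x$ and apply Lemma \ref{le:ell}. This shows that both sides are zero.

Put $\bar x=\tau(x)-x$. The vanishing of the coefficient on the left gives $B(x,y)=\tau(x\bar y)$ and $\overline{xy}=\bar y\bar x$. By Artin's theorem, $Q(xy)=(xy)(\bar y\bar x)=Q(x)Q(y)$.

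The right hand side linearizes to $B(x,zy)=B(x\bar y,z)$. Also $B(\bar x,y)=B(x,\bar y)$. So the radical of $B$ is an ideal. If $B=0$, then $\tau=0$, the characteristic is $2$, and $A$ is commutative. It is then associative by \eqref{eq:ad}, a contradiction.
\end{proof}

From now until Theorem \ref{th:main}, the characteristic is not $2$, and $A$ is simple, alternative, not associative and generated by its commutators. By Lemma \ref{le:not2}, identity \eqref{eq:cubic} holds.

Let $s$ be a quadratic map on $A$ with values in $A\otimes A^{\otimes k}$, and let $s(z,x)$ be its polar form. Define
\begin{align*}
\Phi_s(z,x)&=s(z,x)\otimes x-z\otimes s(x),\\
o_s&=\Phi_s(z,x)\otimes y\otimes y-x\otimes x\otimes\Phi_s(z,y),
\end{align*}
where the $k$ extra slots are always moved to the right end. If $s(x)=x\otimes h(x)$ with $h$ linear, then $\Phi_s(z,x)=x\otimes x\otimes h(z)$, and so $o_s=0$.

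Write $\Phi$ and $o$ for the case $s(x)=x^2$. The tensor $o$ is the obstruction to the existence of a trace.

\begin{lemma}\label{le:unobstructed}
If $o\equiv 0$, then there is a morphism $\tau$ as in Proposition \ref{pr:trace}.
\end{lemma}
\begin{proof}
The values $f(x\otimes x)$ of the proper binary operations span an ideal. It is nonzero by Lemma \ref{le:not2}, so it is $A$. For proper $f$ and $f'$, the hypothesis gives
\[
f(\Phi(z,x))\,f'(y\otimes y)=f(x\otimes x)\,f'(\Phi(z,y)).
\]
Consider the epimorphism onto $A$ defined by the expressions $f(x\otimes x)$. On its kernel, the morphism defined by the $f(\Phi(z,x))$ has values that annihilate $A$, and hence it vanishes there. So $f(x\otimes x)\mapsto f(\Phi(z,x))$ is a well-defined operator on $A$, linear in $z$.

This operator commutes with $M$, so it is the multiplication by a central point $\tau(z)$. Thus $\Phi(z,x)\equiv\tau(z)x\otimes x$. This property determines $\tau$, and shows that $\tau$ is $Z$-linear with $\tau(1)=2$.

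Put $s(x)=x^2-\tau(x)x$. Then $s(z,x)\otimes x\equiv z\otimes s(x)$, and $s(x)\otimes x\equiv x\otimes s(x)$ by \eqref{eq:cubic}. With $z=x$ we get $s(x)\otimes x\equiv 0$. Linearizing this gives $z\otimes s(x)\equiv-s(x)\otimes z$. Three applications of this rule give $(y\otimes z+z\otimes y)\otimes s(x)\equiv 0$. So $s(x)\in Z$ by (N3).
\end{proof}

We now use $o$ to imitate a trace in which $A/Z$ has dimension $-1$. The idea of obtaining traces from polynomial identities goes back to Razmyslov \cite{Razmyslov}.

Let $G(w)\in A\otimes A^{\otimes k}$ be a tensor-valued polynomial, linear in $w$. Define
\[
\Tr G=o_s,\qquad\text{where }s(x)=G(x^2)-x\circ G(x).
\]
Here $x\circ{}$ acts on the first slot. Each occurrence of $o$ or $\Tr$ uses three new variables. These appear at most quadratically, so they can be polarized whenever (N2) is used.

\begin{lemma}\label{le:Tr}
The linear map $\Tr$ has the following properties.
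\begin{enumerate}
\item[(a)] If $G(w)\equiv 0$ for all $w$, then $\Tr G\equiv 0$.
\item[(b)] If $G(w)=w\otimes\eta$, then $\Tr G=-o\otimes\eta$.
\item[(c)] If $G(w)=v\otimes h(w)$ with $h(1)\equiv 0$, then $\Tr G\equiv o\otimes h(v)$.
\item[(d)] If $G(w)=\delta w\otimes\eta$ with $\delta$ a Jordan derivation, then $\Tr G=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (b) and (d) are immediate. In (a), the term $G(x^2)$ is null. The term $x\circ G(x)$ contributes three tensors to $o_s$. They are obtained from $G(x)$, $G(y)$ and $G(z)$ by applying to the first slot the maps
\begin{gather*}
p\mapsto\bigl((z\circ p)\otimes x-z\otimes(x\circ p)\bigr)\otimes y\otimes y,\\
p\mapsto-x\otimes x\otimes\bigl((z\circ p)\otimes y-z\otimes(y\circ p)\bigr),\\
p\mapsto(x\circ p)\otimes x\otimes y\otimes y-x\otimes x\otimes(y\circ p)\otimes y.
\end{gather*}
These maps vanish at $p=1$, so (N2) applies.

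For (c), linearize \eqref{eq:cubic} and apply $h$ to the second slot. This gives
\[
s(x)=v\otimes h(x^2)-(x\circ v)\otimes h(x)\equiv x^2\otimes h(v)-x\otimes h(x\circ v),
\]
and the last term does not contribute to $o_s$.
\end{proof}

The next proof is modelled on Rost's computation of the dimension of a composition algebra \cite{Rost}. It shows that the dimension $-1$ would also have to be $7$.

\begin{proposition}\label{pr:o}
The tensor $o$ is null.
\end{proposition}
\begin{proof}
Assume that $o$ is not null. Consider the Jordan derivations
\[
D(x,y)=[L_x+R_x,L_y+R_y]=\ad_{[x,y]}-2\Delta(x,y).
\]
They satisfy $D(x,y)z+D(y,z)x+D(z,x)y=0$, and they vanish if $x=1$. By \eqref{eq:cyclic},
\begin{equation}\label{eq:adw}
\textstyle\ad_{(p,q,r)}=\sum_{\mathrm{cyc}}D(pq,r).
\end{equation}
Put $\beta(z,x)=\Tr\bigl(w\mapsto D(z,w)x\bigr)$. By (d), $\beta$ is symmetric, and $\Tr(\ad_u\ad_v)$ is symmetric in $u,v$. Since $D(z,w)z=-\ad_z^2w$, we get $\beta(u,v)=-\Tr(\ad_u\ad_v)$.

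\smallskip
\noindent\textbf{1.} \emph{We have}
\begin{equation}\label{eq:curvature}
2\,o\otimes D(x,y)z\equiv\beta(z,y)\otimes x-\beta(z,x)\otimes y.
\end{equation}

Write $p\wedge q=p\otimes q-q\otimes p$. The full linearization of \eqref{eq:cubic} is $\sum_{\mathrm{cyc}}(p\circ q)\wedge r\equiv 0$. Apply it to each of the four terms of $D(x,y)z\wedge w+z\wedge D(x,y)w$. The terms with a Jordan product in both slots cancel, and there remains
\[
D(x,y)z\wedge w+z\wedge D(x,y)w+D(z,w)x\wedge y+x\wedge D(z,w)y\equiv 0.
\]
Take $\Tr$ with respect to $w$, using Lemma \ref{le:Tr}. The first summand gives $2\,o\otimes D(x,y)z$, and the second gives $o\otimes D(x,y)z$. The last two give
\[
\beta(z,x)\otimes y-o\otimes D(z,y)x+o\otimes D(z,x)y-\beta(z,y)\otimes x.
\]
The cyclic identity for $D$ now yields \eqref{eq:curvature}.

\smallskip
\noindent\textbf{2.} \emph{The expression $\varphi(x,y,z)=\beta(x,[y,z])$ is skew-symmetric modulo null tensors.}

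Put $\beta'(z,x)=\beta([u,z],x)+\beta(z,[u,x])$. Since $\ad_u$ is a derivation of the triple product $D(x,y)z$, \eqref{eq:curvature} gives $x\otimes\beta'(z,y)\equiv y\otimes\beta'(z,x)$. Taking $\Tr$ with respect to $x$ gives $2\,o\otimes\beta'(z,y)\equiv 0$. So $\beta'\equiv 0$ by (N3), and the claim follows.

\smallskip
\noindent\textbf{3.} \emph{Let $J$ be the largest subobject with $D(A,A)J\subseteq Z$. Then $W\subseteq J$.}

By \eqref{eq:curvature} and (a), $z\in J$ if and only if $\beta(z,y)\equiv 0$ for all $y$. Apply $\ad_u$ to the last slot of \eqref{eq:curvature}, move this slot to the front, and take $\Tr$ with respect to $z$. By (c) and Step 2,
\[
\Tr\bigl(\ad_uD(x,y)\bigr)\otimes o\equiv o\otimes\beta(u,[x,y]).
\]
For $w=(p,q,r)$, \eqref{eq:adw} and \eqref{eq:cyclic} then give
\[
-\beta(u,w)\otimes o\equiv 3\,o\otimes\beta(u,w).
\]
Interchange the two blocks of four slots, together with their auxiliary variables. This gives $-o\otimes\beta(u,w)\equiv 3\beta(u,w)\otimes o$. Hence $8\beta(u,w)\otimes o\equiv 0$, and $w\in J$.

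\smallskip
\noindent\textbf{4.} \emph{We have $[A,A]\subseteq J$.}

We must show $\varphi\equiv 0$. The subobject $J$ contains $Z$, and it is closed under multiplication by $Z$. By Step 2 it is closed under commutators.

Let $z=w\circ w'$ with $w,w'\in J$. Then $D(x,y)z\in ZJ\subseteq J$. Apply $\beta(\,\cdot\,,[p,q])$ to the last slot of \eqref{eq:curvature}. It follows that $\beta(z,y)\otimes\varphi(x,p,q)$ is symmetric in $x,y$ modulo null tensors. It is also skew-symmetric in $x,p$, and hence it is null.

If $\varphi\not\equiv 0$, then (N3) gives $z\in J$. So $J$ is a subalgebra containing $W$. Then $J=A$ by Lemma \ref{le:not2}, and $\beta\equiv 0$, a contradiction.

\smallskip
\noindent\textbf{5.} By \eqref{eq:adw}, $[W,J]\subseteq Z$. For $w\in W$, Steps 3 and 4 then give
\[
2(x,y,w)=[[x,y],w]-D(x,y)w\in Z.
\]
This contradicts Lemma \ref{le:not2}.
\end{proof}

\begin{theorem}\label{th:main}
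Let $A$ be a simple unital alternative algebra in a symmetric tensor category over a field of characteristic not $2$. If the characteristic is $3$, assume that $A$ is generated by its commutators. Then either $A$ is associative, or it is a composition algebra over its center.
\end{theorem}
\begin{proof}
If $A$ is not associative, it is generated by its commutators, by hypothesis or by Proposition \ref{pr:commutators}. Now apply Proposition \ref{pr:o}, Lemma \ref{le:unobstructed} and Proposition \ref{pr:trace}.
\end{proof}

The superalgebras $B(\Gamma,D,\gamma)$ of \cite{Shestakov} show that some extra hypothesis is needed in characteristic $3$.

\begin{remark}
Conversely, a unital composition algebra $A$ in $\cC$ that is not associative is simple and alternative. The usual proof of $\bar x(xy)=Q(x)y=(yx)\bar x$ works with points and gives alternativity.

Suppose $I$ is a nonzero proper ideal. The ideal $I\cap\bar I$ is killed by $\tau$, so it lies in the radical of $B$ and is zero. As $\tau(I)\neq 0$, we get $A=I\oplus\bar I$. For $x,y\in I$ we have $x\bar y=0$, that is, $xy=\tau(y)x$. So $A$ is associative, a contradiction.
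\end{remark}

\section{Simple alternative algebras in \texorpdfstring{$\Ver_4^+$}{Ver4+}}\label{se:ver4}

Now $\FF$ has characteristic $2$, and $A$ is an algebra in $\Ver_4^+$, so $t$ is a derivation of $A$. Letters denote vectors of the underlying space, unless they are called points. On vectors, the commutator morphism is
\[
m(a,b)=ab+ba+t(b)t(a).
\]
The space $\Gamma^2(A)$ is spanned by the image of $1+c$ and the $x\otimes x$ with $t(x)=0$. So $A$ is alternative if and only if
\begin{equation}\label{eq:altver}
\begin{gathered}
(p,q,r)=(q,p,r)+(tq,tp,r)=(p,r,q)+(p,tr,tq),\\
(x,x,r)=0=(r,x,x)\quad\text{for }x\in\ker t.
\end{gathered}
\end{equation}

If $A$ is simple and $z\in Z$, then $t(z)^2=m(z,z)=0$. So $t(z)A$ is an ideal of square zero, and $t(z)=0$. Hence $Z$ is a field, and $A$ is an algebra in $\Ver_4^+$ over $Z$. It is therefore enough to consider \emph{central} algebras, those with $Z=\FF$.

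\subsection{A family of four-dimensional algebras}

Let $K=\FF1\oplus\FF y$ with $y^2\in\FF$. Let $\partial\colon a\mapsto a'$ be a derivation of $K$ such that $y'$ is invertible, and let $\lambda\in K$. There is a unique $\alpha\in\FF$ with $\partial^2=\alpha\partial$, namely the coefficient of $y$ in $y'$.

Define $A(K,\partial,\lambda)=K\oplus vK$, where $K$ is a subalgebra, $t(K)=0$, $t(va)=a$, and
\begin{equation}\label{eq:table}
\begin{gathered}
(va)b=v(ab),\qquad a(vb)=v(ab)+a'b,\\
(va)(vb)=v(a'b)+\lambda ab+ab''.
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:family}
The algebra $A(K,\partial,\lambda)$ is a central simple alternative algebra in $\Ver_4^+$. It is associative if and only if $\alpha=0=\lambda'$.
\end{proposition}
\begin{proof}
From \eqref{eq:table}, $t$ is a derivation, and the associators with two entries in $K$ vanish. Direct expansion gives, for $a,b,k\in K$,
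\begin{align*}
(va,vb,k)&=(va,k,vb)=(k,va,vb)=abk'',\\
(va,vb,vk)&=v(abk)''+\lambda'abk+a'bk''+a'b''k+ab'k''.
\end{align*}
The last three terms add up to $\alpha(a'bk'+a'b'k+ab'k')$. So the associator is a symmetric trilinear map that vanishes when two entries lie in $\ker t$. This gives \eqref{eq:altver} and the criterion for associativity.

A nonzero ideal contains some $0\neq a\in K$, and hence also $a'=va+av$. Either $a$ is a scalar or $a'$ is invertible, so the algebra is simple. Its center lies in $K\cap\ker\partial=\FF$.
\end{proof}

The derivation $\partial$ does not depend on the choice of $v$ with $t(v)=1$, so $\alpha$ is an invariant. Replacing $v$ by $v+a$ changes $\lambda=v^2$ into $\lambda+a'+a^2$.

If $\alpha=1$, we may choose $y$ with $y'=y$, and then $v$ with $\lambda\in\FF$. Then \eqref{eq:table} is the multiplication table of $U(\lambda,y^2)$ in \cite{ER}, and all the algebras $U(\lambda,\nu)$ arise in this way. So $A(K,\partial,\lambda)$ is a composition algebra exactly when $\alpha=1$.

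\subsection{The classification}

Let $A$ be central simple, alternative and not associative, and put $V=A/\FF1$. Unital algebras of dimension at most $2$ are associative, so $\dim V\geq 2$.

\begin{lemma}\label{le:density}
We have $M=\End(A)$. The null points of $A\otimes A$ vanish in $V\otimes V$, and $y\otimes z+z\otimes y$ is not null.
\end{lemma}
\begin{proof}
The algebra $M$ is generated by the maps $L_a\colon p\mapsto ap$ and $R_a\colon p\mapsto pa+t(p)t(a)$, and $[t,M]\subseteq M$. The algebra $M+Mt$ contains $t$ and the ordinary multiplication operators. So it acts irreducibly on $A$ with commutant $\FF$, and it equals $\End(A)$.

The set $\{X\in M\mid Xt\in M\}$ is an ideal of $M+Mt$. If it is nonzero, then $M=\End(A)$. Otherwise $\End(A)=M\oplus Mt$, and $X+Yt\mapsto Y$ is a derivation, which must be inner. So there is an operator $u$ commuting with $M$ such that $[u,t]=1$. The vector $z=u(1)$ has $t(z)=1$. Then $u(z)=uL_z(1)=z^2$ and $u(z)=uR_z(1)=z^2+1$, a contradiction.

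Hence $\Omega$ contains all the maps $A\to V\to\FF1$, and the proper operations $(\omega p)(\omega'q)$ separate the points of $V\otimes V$. Finally, $1+c\neq 0$ on $V\otimes V$ because $\dim V\geq 2$.
\end{proof}

\begin{lemma}\label{le:nuclear}
If $W\subseteq N$, then $\dim A=4$ and $\ker t=\im t$.
\end{lemma}
\begin{proof}
By \eqref{eq:nucleus}, $m(N,A)\subseteq N$ and $m(N,N)W=0$. Since $WA=A$, we get $m(N,N)=0$. An idempotent $e\in N$ then commutes with $t(e)$, so $t(e)=0$. It also commutes with $[e,a]\in N$, so $[e,a]=[e^2,a]=0$. Thus $e\in Z$, and $N$ is a local algebra.

As $A=W^kA$ for all $k$, some associator $w=(p,q,v)$ is invertible in $N$. Identity \eqref{eq:teich} involves no braiding, and it gives $A=Aw=N+Nv$.

Restrict operators to $N$. There $\Delta(A,A)=0$, and $\ad_n=0$ and $\ad_{nv}=L_n\ad_v$ for $n\in N$. By Proposition \ref{pr:commutators} and Lemmas \ref{le:linear} and \ref{le:density}, $\Hom_\FF(N,A)$ is spanned by the $L_a$ and the $L_a\ad_v$. So $\dim N\leq 2$, and in fact $\dim N=2$ because $\dim A>2$.

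Then $t(N)\subseteq\FF1$, and $t(n)^2=m(n,n)=0$ forces $t(N)=0$. Hence $A=N+vN$. Since $(p,q,n+v\tilde n)=w\tilde n$ for $n,\tilde n\in N$, the vectors $1,v$ form a basis over $N$, and $\dim A=4$. If $\ker t=N$ we are done.

Otherwise $t(v)y=0$ for some $0\neq y\in N$. We have $t(v)\neq 0$, as otherwise $(v,v,v)=0$ and $A$ would be associative. So $y$ spans the radical of $N$, and $t(v)=(c_0+c_1v)y$ with $c_0,c_1\in\FF$. In particular $\im t\subseteq Ay$. The element $u=vy+yv$ of $N$ is invertible, since otherwise $Ay$ would be a proper ideal. But then $t(v^2)=(c_0+c_1v)u$ does not lie in $Ay$, a contradiction.
\end{proof}

\begin{lemma}\label{le:notnuclear}
If $W\not\subseteq N$, then either $A$ is a composition algebra, or $\dim A=4$ and $\ker t=\im t$.
\end{lemma}
\begin{proof}
Here $W$ generates $A$, so Theorem \ref{th:cubic} applies. For a point $x$ of $A$, let $s(x)$ be the class of $x^2$ in $V$. Its polar form $m$ factors through $V\otimes V$. By Lemma \ref{le:density}, the following equations hold in $V\otimes V$, for points $x$ of $A$ and $z$ of $V$:
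\begin{equation}\label{eq:V}
s(x)\wedge x=0,\qquad s(x)\wedge z+m(x,z)\wedge x=0.
\end{equation}
By Proposition \ref{pr:trace}, $A$ is a composition algebra as soon as $s(x)=\tau(x)x$ for a morphism $\tau\colon A\to\one$ with $\tau(1)=0$.

Take the partial trace of the second equation over $z$ and the first slot. This gives $(\dim V+1)s(x)=\operatorname{tr}_V(\ad_x)x$, which settles the case of even $\dim V$.

Let $\dim V$ be odd. There are two possibilities.
\begin{itemize}
\item If $1=t(v)$ for some $v$, then $\ker t=\im t$, because $t(va)=a$ for $a\in\ker t$. Write $A=(\FF1+\FF v)\oplus U$, and let $e$ be the class of $v$ in $V$.
\item If $1\notin\im t$, write $A=\FF1\oplus\FF e\oplus U$ with $t(e)=0$.
\end{itemize}
In both cases $U$ is a nonzero subobject, $V=\FF e\oplus U$, and $e$ is a point of $V$.

For points $x$ of $U$, write $m(e,x)=\phi(x)+\ell(x)e$, with morphisms $\phi\colon U\to U$ and $\ell\colon U\to\one$. The second equation in \eqref{eq:V}, with $z=e$, gives
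\[
\phi(x)\wedge x=0,\qquad s(x)=\ell(x)x+q(x)e,
\]
for some $q\in\Sym^2(U^*)$. The first equation then gives $qU^*=0$ in $\Sym(U^*)$. This algebra is a tensor product of copies of $\Sym(\one)=\FF[X]$ and $\Sym(P)=\FF[X,Y]/(Y^2)$, and multiplication by the $X$ of the first factor is injective. Hence $q=0$.

Vectors in $\ker t$ are points, so $\phi$ is a scalar $\alpha$ on $U\cap\ker t$. Put $\phi_0=\phi+\alpha$. The linearization of $\phi_0(x)\wedge x=0$ shows that each $\phi_0(u)$ is proportional to every nonzero vector of $U\cap\ker t$. Thus $\phi=\alpha$ unless $U\cong P$.

If $1\notin\im t$, then $e$ is a point of $A$, and \eqref{eq:V} with $x=e$ gives $s(e)=\alpha e$ and $\phi=\alpha$ for every $U$. If $1\in\im t$ and $U\cong P$, then $\dim A=4$ and we are done. So we may assume $\phi=\alpha$.

Define $\tau\colon V\to\one$ by $\tau(e)=\alpha$ and $\tau|_U=\ell$. Then $s(x)$ and $\tau(x)x$ have the same polar form. If $1\notin\im t$, they also agree on $\FF1$, $\FF e$ and $U$. If $1\in\im t$, then $\Gamma^2(A)$ is the image of $1+c$. In both cases they are equal.
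\end{proof}

\begin{theorem}\label{th:ver4}
Let $\FF$ be any field of characteristic $2$. Up to isomorphism, the central simple unital alternative algebras in $\Ver_4^+$ that are not associative are the following:
\begin{itemize}
\item the Cayley algebras in $\vect$, with $t=0$;
\item the algebras $A(K,\partial,\lambda)$ with $\partial^2\neq 0$ or $\partial\lambda\neq 0$.
\end{itemize}
\end{theorem}
\begin{proof}
These algebras have the stated properties, by Proposition \ref{pr:family}. Conversely, Lemmas \ref{le:nuclear} and \ref{le:notnuclear}, together with the result of \cite{ER} recalled in the Introduction, leave only the Cayley algebras and the case $\dim A=4$, $\ker t=\im t$.

In this case, $K=\ker t=\FF1+\FF y$ is a commutative associative subalgebra, and $A=K\oplus vK$ with $t(v)=1$. By \eqref{eq:altver}, the associators with two entries in $K$ vanish. The elements $\lambda=v^2$ and $a'=va+av$, for $a\in K$, lie in $K$. Also $(y^2)'=(y,v,y)=0$, so $a\mapsto a'$ is a derivation of $K$. The first two rules in \eqref{eq:table} follow.

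By \eqref{eq:altver}, the associators $(v,v,a)$, $(v,a,v)$ and $(a,v,v)$ have a common value $\theta(a)$. Then
\[
v(va)=\lambda a+\theta(a),\qquad (va)v=v(av)+\theta(a)=\lambda a+va',
\]
and so $\theta(a)=(va+a')v+\lambda a=a''$. Hence
\[
(va,v,b)=(v,va,b)=a''b+(ab)''=ab'',
\]
and this is the last rule in \eqref{eq:table}.

If $y'=0$, these rules show that $y$ is central, which is impossible. So $y'\neq 0$, and $(y^2)'=0$ gives $y^2\in\FF$. If $y'$ were not invertible, it would have square zero, and $\FF y'+\FF vy'$ would be a proper ideal. Thus $A=A(K,\partial,\lambda)$.
\end{proof}

Over an algebraically closed field the list can be made irredundant.

\begin{corollary}
Let $\FF$ be algebraically closed of characteristic $2$, and let $K=\FF[y]/(y^2)$. A simple unital alternative algebra in $\Ver_4^+$ that is not associative is isomorphic to exactly one of the following:
\begin{itemize}
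\item the split Cayley algebra;
\item $A_\alpha=A(K,\partial,0)$ with $\partial y=1+\alpha y$, for $\alpha\in\FF^\times$;
\item $A'_\mu=A(K,\partial,\mu y)$ with $\partial y=1$, for $\mu\in\FF^\times$.
\end{itemize}
Only the split Cayley algebra and $A_1$ are composition algebras.
\end{corollary}
\begin{proof}
We may normalize $y$ so that $y^2=0$ and $y'=1+\alpha y$. The substitution $v\mapsto v+a$ changes $\lambda$ by $a'+a^2$. If $\alpha\neq 0$, this takes every value in $K$. If $\alpha=0$, it takes exactly the values in $\FF$, so $\mu=\lambda'$ is an invariant.
\end{proof}

\begin{remark}
For $\alpha=0$ and $\mu=0$, both families specialize to the matrix algebra $\End(P)$. So the curve $A_\alpha$ joins $\End(P)$ to the composition algebra $A_1\cong U(0,1)$ through simple alternative algebras. The algebras $A'_\mu$ show another departure from the classical theory: they are simple and not associative, yet their nucleus $K$ is larger than their center and contains all their associators.
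\end{remark}

\begin{thebibliography}{ZSSS82}

\bibitem[BK51]{BK} R.~H. Bruck and E.~Kleinfeld, \emph{The structure of alternative division rings}, Proc. Amer. Math. Soc. \textbf{2} (1951), 878--890.

\bibitem[DES22]{DES} A.~Daza-Garc\'{\i}a, A.~Elduque and U.~Sayin, \emph{From octonions to composition superalgebras via tensor categories}, arXiv:2205.06559.

\bibitem[ER26]{ER} A.~Elduque and J.~R\'andez-Ib\'a\~nez, \emph{Composition algebras in symmetric tensor categories}, arXiv:2608.04668.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[Fil]{Filippov} V.~T. Filippov, article on the ideal generated by $h(y,z,t,x,x)$ in an alternative algebra, Algebra and Logic, doi:10.1007/BF02671617.

\bibitem[HP06]{HP} I.~R. Hentzel and L.~A. Peresi, \emph{The nucleus of the free alternative algebra}, Experiment. Math. \textbf{15} (2006), 445--454.

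\bibitem[Kle53]{Kleinfeld} E.~Kleinfeld, \emph{Simple alternative rings}, Ann. of Math. \textbf{58} (1953), 544--547.

\bibitem[Raz94]{Razmyslov} Yu.~P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem[Ros96]{Rost} M.~Rost, \emph{On the dimension of a composition algebra}, Doc. Math. \textbf{1} (1996), 209--214.

\bibitem[She97]{Shestakov} I.~P. Shestakov, \emph{Prime alternative superalgebras of arbitrary characteristic}, Algebra and Logic \textbf{36} (1997), 389--412.

\bibitem[Ven16]{Venkatesh} S.~Venkatesh, \emph{Hilbert basis theorem and finite generation of invariants in symmetric tensor categories in positive characteristic}, Int. Math. Res. Not. (2016), 5106--5133.

\bibitem[ZS91]{ZS} E.~I. Zelmanov and I.~P. Shestakov, \emph{Prime alternative superalgebras and the nilpotency of the radical of a free alternative algebra}, Math. USSR-Izv. \textbf{37} (1991), 19--36.

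\bibitem[ZSSS82]{ZSSS} K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov and A.~I. Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.

\bibitem[Zor31]{Zorn} M.~Zorn, \emph{Theorie der alternativen Ringe}, Abh. Math. Sem. Univ. Hamburg \textbf{8} (1931), 123--147.

\end{thebibliography}

\end{document}
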